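\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{SEP}{(SEP)}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A Short Proof of a Skorokhod Embedding Theorem]{A Short Proof of the Finite Mean Skorokhod Embedding Theorem for L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  D\"oring, Gonon, Pr\"omel and Reichmann determined when a L\'evy process can be taken from one positive density $h_0$ to another one $h_1$ by a stopping time of finite mean, and they expressed such a time through the solution of the Poisson equation $\mathcal A^*H=h_1-h_0$. Their proof depends on a uniqueness theory for degenerate Fokker-Planck equations. We give a short and self-contained proof of the full theorem. The stopping time is read as a waiting time in a fluid queue, and its embedding property comes from one pathwise differentiation and one integration by parts. The argument also shows that the construction needs no regularity of the densities.
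\end{abstract}

\maketitle
\frenchspacing

\noindent\textbf{Key words and phrases:} fluid queue, L\'evy process, occupation measure, Poisson equation, Skorokhod embedding problem.\\
\textbf{MSC 2020 Classification:} 60G40, 60G51.

\section{Introduction and Main Results}

Skorokhod~\cite{Sko65} represented centered laws of finite variance as laws of a Brownian motion at stopping times of finite mean. The many variants of his problem are surveyed in~\cite{Obl04}. In the variant treated here, the Brownian motion is replaced by a L\'evy process with a random starting point.\smallskip

Let $\mu_0,\mu_1$ be probability measures on $\R$. Let $L$ be a non-constant real L\'evy process on a complete probability space $(\Omega,\mathcal F,\P^{\mu_0})$, with $L_0\sim\mu_0$ independent of the increments. We write $(\mathcal F_t)_{t\geq0}$ for its augmented natural filtration and normalize the characteristic exponent $\eta$ and the Fourier transform by
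\[
  \E^{\mu_0}\big[e^{i\xi(L_t-L_0)}\big]=e^{t\eta(\xi)},\qquad \widehat\mu(\xi)=\int_\R e^{i\xi x}\,\mu(\mathrm dx).
\]
\begin{SEP}
  Construct a stopping time $T$ of $(\mathcal F_t)_{t\geq0}$ with $\E^{\mu_0}[T]<\infty$ for which $L_T$ has law $\mu_1$.
\end{SEP}

If the condition on the mean is dropped, the attainable laws are described by Rost~\cite{Ros71} for randomized stopping of Markov processes, and by Falkner and Fitzsimmons~\cite{FF91} for non-randomized stopping in the transient case. Gassiat, Oberhauser and Zou~\cite{GOZ19} construct embeddings of Root type under transience, duality and absolute continuity hypotheses. Bertoin and Le Jan~\cite{BL92} used excursion theory to find a Fourier criterion for (SEP) when $\mu_0=\delta_0$ and $L$ is symmetric, recurrent and has jointly continuous local times. D\"oring, Gonon, Pr\"omel and Reichmann then proved the following result, which covers every L\'evy process.

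\begin{theorem}[{\cite[Theorem~1.1]{DGPR19}}]\label{thm:main}
  Let $\mu_0,\mu_1$ have strictly positive densities $h_0,h_1$, and let Assumption~\ref{ass:regularity} below hold.
  \begin{itemize}
    \item[(i)] (SEP) has a solution if and only if
      \begin{equation}\label{eq:criterion}
        \frac{\widehat{\mu_1}-\widehat{\mu_0}}{\eta}\in L^1(\R),\qquad H\geq0,\qquad H\in L^1(\R),
      \end{equation}
      where
      \begin{equation}\label{eq:H}
        H(x):=\frac1{2\pi}\int_\R\frac{\widehat{\mu_1}(\xi)-\widehat{\mu_0}(\xi)}{\eta(\xi)}e^{-ix\xi}\dd\xi.
      \end{equation}
    \item[(ii)] Assume \eqref{eq:criterion} and put, with $\inf\emptyset:=\infty$,
      \[
        \rho:=\inf\{t\geq0:H(L_t)=0\},\qquad G(t):=\int_0^t\frac{h_1(L_r)-h_0(L_r)}{H(L_r)}\dd r,\quad t<\rho.
      \]
      Then (SEP) is solved by
      \[
        \tau:=\inf\bigg\{t\in[0,\rho):\int_0^te^{-G(r)}\frac{h_1(L_r)}{H(L_r)}\dd r\geq1\bigg\}\wedge\rho.
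      \]
    \item[(iii)] This solution has mean $\E^{\mu_0}[\tau]=\int_\R H(x)\dd x$.
  \end{itemize}
\end{theorem}

The hard part is (ii), and the only earlier proof we know is the original one. It time-changes $L$, in the spirit of Bass~\cite{Bas83}, and identifies the marginals of the new process by a uniqueness theorem for Fokker-Planck equations with degenerate time-dependent coefficients. The time-change and the uniqueness theorem are the subject of a second article~\cite{DGPR21}, which in turn builds on a theorem of Kurtz~\cite{Kur98} about martingale problems. To apply them, one has to show that $H$ lies in the domains of both the generator $\mathcal A$ of $L$ and its dual~$\mathcal A^*$.\smallskip

The purpose of this article is to prove Theorem~\ref{thm:main} without these tools. We use elementary calculus, Fourier inversion, optional stopping, the Markov property at fixed times and quasi-left continuity. No result of \cite{DGPR19} or \cite{DGPR21} is assumed.

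\subsection{Regularity Assumptions}

The hypothesis of \cite{DGPR19} trades growth of $\eta$ against smoothness of the densities. We keep the labels used there.

\begin{assumption}\label{ass:regularity}
  At least one of the following holds.
  \begin{itemize}
    \item[(S)] $L$ is symmetric, $\int_1^\infty|\eta(\xi)|^{-1}\dd\xi<\infty$ and $h_0,h_1\in C_0(\R)$.
    \item[(0)] $\liminf_{\xi\to\infty}|\eta(\xi)|>0$, and $h_i\in C_0^2(\R)$ with $h_i',h_i''\in L^1(\R)$ for $i=0,1$.
    \item[(D)] $\liminf_{\xi\to\infty}|\eta(\xi)|=0$ and $\widehat{h_1}-\widehat{h_0}$ has compact support.
  \end{itemize}
\end{assumption}

\begin{remark}
  We use Assumption~\ref{ass:regularity} only for the necessity of \eqref{eq:criterion}. Sufficiency, (ii) and (iii) are proved for arbitrary Borel densities $h_0,h_1\colon\R\to(0,\infty)$.
\end{remark}

\subsection{Sketch of the Proof}

This subsection is motivation only; complete arguments follow in Section~\ref{sec:proofs}. Formula \eqref{eq:H} is the Fourier form of the Poisson equation $\mathcal A^*H=h_1-h_0$. Pretend that $a:=h_0/H$ and $b:=h_1/H$ are bounded. Consider a tank with content $Q_t$, where $Q_0=1$, which is filled at rate $a(L_t)Q_t$ and drained at rate $b(L_t)Q_t$. Then $Q=e^{-G}$, and $\tau$ is the moment at which one unit of fluid has left. If the fluid leaves in order of arrival, $\tau$ is thus the waiting time of the drop that enters at time $0$.\smallskip

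Fix a test function $f$ and mark each drop with the value of $f(L)$ at its departure. Given $L_0=x$, the drop leaving at time $0$ has mark $f(x)$, and the drop entering has expected mark $u(x)=\E^x[f(L_\tau)]$. We know nothing about the regularity of $u$. So we work instead with the expected \emph{average} mark $v(x)$ of the fluid in the tank. The average moves only through inflow and outflow, so it can be differentiated along each path, and this gives
\[
  \mathcal Av=a(u-v)+b(v-f).
\]
Multiply by $H$ and integrate by parts:
\[
  \int_\R(h_1-h_0)v\dd x=\int_\R H\,\mathcal Av\dd x=\int_\R h_0u\dd x-\int_\R h_1f\dd x+\int_\R(h_1-h_0)v\dd x.
\]
The terms containing $v$ cancel. What is left says that $L_\tau\sim\mu_1$.\smallskip

In general we make the rates bounded by replacing $H$ with $H+\eps(h_0+h_1)$, and we discount the marks to control the mean. As $\eps\downarrow0$, the waiting times decrease to a solution of (SEP) with occupation density $H$. Such a solution cannot continue past a zero of $H$, and this identifies it with $\tau$.

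\begin{remark}
  Several ingredients come from earlier work. The criterion, the stopping time and the proof of necessity are due to \cite{DGPR19}; we only shorten the latter. The linear differential equation in Lemma~\ref{lem:monotone} also appears there, as does a different monotone approximation of $\tau$. Differentiating a functional of the shifted path and then averaging is the rate conservation method of queueing theory, see~\cite{Miy94}. Embeddings that match two additive functionals occur in \cite{BL92} and, in the language of allocation rules, in~\cite{LMT14}. Testing a forward equation against expectations of path functionals is a classical duality argument; \cite{Sok26} uses it, with truncated killing rates, for randomized stopping times. Our contribution is the queueing description of $\tau$ and the use of the averaged function~$v$.
\end{remark}

\section{Preliminaries}

\subsection{Notation and definitions}

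From now on $h_0,h_1\colon\R\to(0,\infty)$ are Borel densities of $\mu_0,\mu_1$, and
\[
  g:=h_1-h_0,\qquad h:=h_0+h_1,\qquad \ip kv:=\int_\R k(x)v(x)\dd x.
\]
For a Borel functional $Y$ of a right-continuous path with left limits, $\E^x[Y]$ is its expectation when $L$ starts at $x$, and $Y\circ\theta_t$ is its value on the path $(L_{t+r})_{r\geq0}$. The \emph{occupation measure} of a stopping time $T$ is
\[
  m_T(A):=\E^{\mu_0}\bigg[\int_0^T\one_A(L_t)\dd t\bigg],\qquad A\in\mathcal B(\R).
\]
Its total mass is $\E^{\mu_0}[T]$.\smallskip

We use the uniqueness theorem for Fourier transforms and two forms of the inversion theorem. First, if the transform of a finite measure is integrable, then its inverse transform is a continuous density of the measure \cite[Proposition~2.5]{Sat99}. Second, if a function $\varphi$ and its inverse transform $H$ are both integrable, then $\widehat H=\varphi$ a.e. \cite[Theorem~9.11]{Rud87}.

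\subsection{L\'evy processes}

The following textbook facts can be found in \cite[Chapter~I]{Ber96}. The filtration $(\mathcal F_t)_{t\geq0}$ is right-continuous and $L$ is a Markov process with respect to it. Moreover, $L$ is quasi-left continuous: if stopping times $S_n$ increase to $S$, then $L_{S_n}\to L_S$ a.s. on $\{S<\infty\}$.\smallskip

We have $\eta(\xi)=0$ if and only if $\xi(L_t-L_0)\in2\pi\mathbb Z$ a.s. for every $t$. So the zeros of $\eta$ form a closed subgroup of $\R$. It is proper because $L$ is non-constant, hence countable, and quotients by $\eta$ are defined a.e. Also $|\eta(-\xi)|=|\eta(\xi)|$.\smallskip

Put $P_tv(x):=\E^0[v(x+L_t)]$ and $P_t^*k(x):=\E^0[k(x-L_t)]$. By Fubini's theorem Lebesgue measure is invariant, that is,
\begin{equation}\label{eq:invariant}
  \int_\R P_tk(x)\dd x=\int_\R k(x)\dd x\qquad\text{for Borel }k\geq0.
\end{equation}
In the same way, $\ip k{P_tv}=\ip{P_t^*k}v$ and $\widehat{P_t^*k}=e^{t\eta}\widehat k$ for $k\in L^1(\R)$ and bounded Borel $v$. Finally, $\|P_r^*k-k\|_1\leq\E^0[\|k(\cdot-L_r)-k\|_1]$, so the continuity of translations in $L^1(\R)$ gives
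\begin{equation}\label{eq:omega}
  \omega_k(t):=\sup_{r\leq t}\|P_r^*k-k\|_1\longrightarrow0\quad\text{as }t\downarrow0,\qquad k\in L^1(\R).
\end{equation}

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:poisson} contains two simple facts about the Poisson equation. Necessity of \eqref{eq:criterion} is shown in Section~\ref{sec:necessity}, and the rest of Theorem~\ref{thm:main} in Section~\ref{sec:sufficiency}.

\subsection{The Poisson Equation}\label{sec:poisson}

We only need the equation in the form $\eta\widehat H=\widehat g$. It holds for the occupation measure of every embedding.

\begin{lemma}\label{lem:occupation}
  If $T$ solves (SEP), then $\eta\,\widehat{m_T}=\widehat g$.
\end{lemma}

\begin{proof}
  Fix $\xi\in\R$. Since $\E^{\mu_0}[e^{i\xi L_r}\,|\,\mathcal F_s]=e^{(r-s)\eta(\xi)}e^{i\xi L_s}$ for $r\geq s$, the process
  \[
    M_t:=e^{i\xi L_t}-\eta(\xi)\int_0^te^{i\xi L_r}\dd r
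  \]
  is a martingale. As $|M_{t\wedge T}|\leq1+|\eta(\xi)|T$, optional stopping and dominated convergence give $\E^{\mu_0}[M_T]=\E^{\mu_0}[M_0]$. This reads $\widehat{\mu_1}(\xi)-\eta(\xi)\widehat{m_T}(\xi)=\widehat{\mu_0}(\xi)$.
\end{proof}

Next comes the integration by parts. Relation \eqref{eq:generator} is our substitute for $\mathcal Av=w$.

\begin{lemma}\label{lem:parts}
  Let $v,w$ be bounded Borel functions with
  \begin{equation}\label{eq:generator}
    P_tv-v=\int_0^tP_rw\dd r,\qquad t\geq0.
  \end{equation}
  \begin{itemize}
    \item[(i)] For $k\in L^1(\R)$ and $t>0$ we have $\big|\ip kw-t^{-1}\ip k{P_tv-v}\big|\leq\|w\|_\infty\,\omega_k(t)$.
    \item[(ii)] If $H\in L^1(\R)$ and $\eta\widehat H=\widehat g$, then $\ip Hw=\ip gv$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Part (i) follows from $\ip k{P_tv-v}=\int_0^t\ip{P_r^*k}w\dd r$. For (ii), note that $P_t^*H-H=\int_0^tP_r^*g\dd r$ a.e., because both sides have Fourier transform $(e^{t\eta}-1)\widehat H$. Hence
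  \[
    \frac1t\ip H{P_tv-v}=\frac1t\int_0^t\ip{P_r^*g}v\dd r.
  \]
  Let $t\downarrow0$. By (i) and \eqref{eq:omega}, the two sides tend to $\ip Hw$ and $\ip gv$.
\end{proof}

\subsection{Necessity of Conditions}\label{sec:necessity}

\begin{proof}[Proof of Theorem~\ref{thm:main} (necessity)]
  Let $T$ solve (SEP). By Lemma~\ref{lem:occupation}, $\widehat g/\eta$ agrees a.e. with the bounded function $\widehat{m_T}$. It is also integrable near $\pm\infty$. In case (S) this follows from $|\widehat g|\leq2$. In case (0), $1/\eta$ is bounded near $\pm\infty$ and $|\widehat g(\xi)|\leq\|g''\|_1\,\xi^{-2}$. In case (D), $\widehat g$ vanishes near $\pm\infty$. Thus $\widehat g/\eta\in L^1(\R)$, and by Fourier inversion the function $H$ in \eqref{eq:H} is a continuous density of the finite measure $m_T$. In particular, $H\geq0$ and $H\in L^1(\R)$.
\end{proof}

\subsection{Sufficiency of Conditions}\label{sec:sufficiency}

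\subsubsection{The Queue with Bounded Rates}

For bounded Borel functions $a,b\colon\R\to(0,\infty)$, define the content, the total outflow and the departure times by
\[
  Q_t:=\exp\bigg(\int_0^t(a-b)(L_r)\dd r\bigg),\quad B_t:=\int_0^tQ_r\,b(L_r)\dd r,\quad D(y):=\inf\{t\geq0:B_t\geq y\}.
\]
The process $B$ is adapted, continuous and strictly increasing. Hence $D(B_t)=t$, and $T_{a,b}:=D(1)$ is a stopping time, possibly infinite. Since $Q_t'=Q_t\,(a-b)(L_t)$ for a.e. $t$,
\begin{equation}\label{eq:inflow}
  B_t+Q_t=1+\int_0^tQ_r\,a(L_r)\dd r.
\end{equation}
The next lemma is the key step.

\begin{lemma}\label{lem:key}
  Let $q\geq0$ and let $f\colon\R\to[0,1]$ be continuous. Put $F(t):=e^{-qt}f(L_t)$ for $t<\infty$, $F(\infty):=0$, and
  \[
    U:=F(T_{a,b}),\qquad V:=\int_0^1F(D(y))\dd y,\qquad u(x):=\E^x[U],\qquad v(x):=\E^x[V].
  \]
  Then \eqref{eq:generator} holds with $w:=qv+a(u-v)+b(v-f)$.
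\end{lemma}

\begin{proof}
  Write $U_t:=U\circ\theta_t$ and $V_t:=V\circ\theta_t$. From $B_{t+r}=B_t+Q_t\,(B_r\circ\theta_t)$ we get $t+D(y)\circ\theta_t=D(B_t+yQ_t)$ for $y>0$. Therefore
  \[
    e^{-qt}U_t=F(D(B_t+Q_t)),\qquad e^{-qt}Q_tV_t=\int_{B_t}^{B_t+Q_t}F(D(y))\dd y.
  \]
  It follows that
  \begin{align*}
    e^{-qt}Q_tV_t-V_0&=\int_1^{B_t+Q_t}F(D(y))\dd y-\int_0^{B_t}F(D(y))\dd y\\
    &=\int_0^te^{-qr}Q_r\big(a(L_r)U_r-b(L_r)f(L_r)\big)\dd r.
  \end{align*}
  Here we substituted $y=B_r+Q_r$ in the first integral, using \eqref{eq:inflow}, and $y=B_r$ in the second; both maps are increasing and locally Lipschitz in $r$. So $t\mapsto V_t$ is locally Lipschitz, and the product rule gives
  \[
    V_t-V_0=\int_0^t\Big(qV_r+a(L_r)\big(U_r-V_r\big)+b(L_r)\big(V_r-f(L_r)\big)\Big)\dd r.
  \]
  The integrand is bounded. By the Markov property at time $r$, its expectation under $\P^x$ is $P_rw(x)$, while that of the left-hand side is $P_tv(x)-v(x)$.
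\end{proof}

\begin{lemma}\label{lem:monotone}
  If $\tilde a\geq a$ and $\tilde b\geq b$ are bounded Borel functions, then $T_{\tilde a,\tilde b}\leq T_{a,b}$.
\end{lemma}

\begin{proof}
  Fix a path with $S:=T_{a,b}<\infty$, and let $\tilde Q,\tilde B$ belong to $\tilde a,\tilde b$. The function $R:=(1-B)/Q$ satisfies $R_0=1$, $R_S=0$ and, by \eqref{eq:inflow}, $0\leq R\leq1$ on $[0,S]$. With all rates evaluated along $L$, we have $R'=-aR-b(1-R)$ a.e., and so
  \[
    (\tilde QR+\tilde B)'=\tilde Q\big((\tilde a-a)R+(\tilde b-b)(1-R)\big)\geq0\quad\text{a.e. on }[0,S].
  \]
  Comparing the values at $0$ and $S$ gives $\tilde B_S\geq1$.
\end{proof}

\subsubsection{Construction of an Embedding}

\begin{proposition}\label{prop:embedding}
  Let $H\colon\R\to[0,\infty)$ be an integrable Borel function with $\eta\widehat H=\widehat g$. For $\eps>0$ let $T_\eps:=T_{a,b}$ with the rates
  \begin{equation}\label{eq:rates}
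    a:=\frac{h_0}{H+\eps h},\qquad b:=\frac{h_1}{H+\eps h}.
  \end{equation}
  As $\eps\downarrow0$, the times $T_\eps$ decrease to a solution $T$ of (SEP), and $m_T(\mathrm dx)=H(x)\dd x$.
\end{proposition}

\begin{proof}
  The rates are positive and $a+b\leq1/\eps$. By Lemma~\ref{lem:monotone} the times $T_\eps$ decrease to a limit $T$, which is a stopping time because the filtration is right-continuous.\smallskip

  Fix $q$ and $f$ as in Lemma~\ref{lem:key}, and let $u,v,w$ be the functions it provides for the rates \eqref{eq:rates}. They depend on $\eps$ and satisfy $0\leq u,v\leq1$, $|w|\leq q+1/\eps$ and
  \[
    (H+\eps h)w=q(H+\eps h)v+h_0u-h_1f+gv.
  \]
  Integrate over $\R$ and cancel $\ip Hw=\ip gv$, using Lemma~\ref{lem:parts}~(ii). As $\ip{h_0}u=\E^{\mu_0}[F(T_\eps)]$, the result is
  \begin{equation}\label{eq:balance}
    \E^{\mu_0}[F(T_\eps)]-\ip{h_1}f=\eps\ip hw-q\ip{H+\eps h}v.
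  \end{equation}
  By Lemma~\ref{lem:parts}~(i) and $\|h\|_1=2$, for every $t>0$,
  \[
    \eps|\ip hw|\leq\frac{2\eps}t+(1+q\eps)\,\omega_h(t).
  \]
  Letting first $\eps\downarrow0$ and then $t\downarrow0$ shows that $\eps\ip hw\to0$. Moreover $F(T_\eps)\to F(T)$: on $\{T<\infty\}$ by right-continuity of $F$, and on $\{T=\infty\}$ because all $T_\eps$ are infinite there. So \eqref{eq:balance} yields
  \[
    \Big|\E^{\mu_0}\big[e^{-qT}f(L_T);\,T<\infty\big]-\ip{h_1}f\Big|\leq q\|H\|_1.
  \]
  The choice $q=0$ shows that $T<\infty$ a.s. and $L_T\sim\mu_1$. The choice $f=1$ gives $\E^{\mu_0}[(1-e^{-qT})/q]\leq\|H\|_1$ for all $q>0$, hence $\E^{\mu_0}[T]\leq\|H\|_1$ by Fatou's lemma. Thus $T$ solves (SEP). By Lemma~\ref{lem:occupation}, the continuous functions $\widehat{m_T}$ and $\widehat H$ both equal $\widehat g/\eta$ a.e., so $H$ is a density of $m_T$.
\end{proof}

\subsubsection{Identification of the Stopping Time}

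It remains to compare $T$ with $\tau$. The next lemma takes care of the zeros of $H$.

\begin{lemma}\label{lem:zeros}
  Let $T$ be a stopping time such that $m_T$ has a continuous density $H$. Then $T\leq\rho:=\inf\{t\geq0:H(L_t)=0\}$, $\P^{\mu_0}$-a.s.
\end{lemma}

\begin{proof}
  For $\delta>0$ and $n\in\mathbb N$ put
  \[
    \beta:=n\one_{\{H<\delta\}},\quad C_t:=\int_0^t\beta(L_r)\dd r,\quad Y_t:=e^{-C_t}h_1(L_t),\quad\psi(x):=\int_0^\infty\E^x[Y_s]\dd s.
  \]
  Integrating the derivative of $r\mapsto e^{-(C_t-C_r)}$ gives
  \begin{equation}\label{eq:duhamel}
    (1-e^{-C_t})h_1(L_t)=\int_0^t\beta(L_r)\,(Y_{t-r}\circ\theta_r)\dd r.
  \end{equation}
  We use this identity twice. First, apply $\int_\R\E^x[\,\cdot\,]\dd x$. By the Markov property and \eqref{eq:invariant},
  \[
    1\geq\int_0^t\int_\R\beta(x)\,\E^x[Y_s]\dd x\dd s\qquad\text{for all }t,
  \]
  so $\ip\beta\psi\leq1$. Second, integrate \eqref{eq:duhamel} over $t\in[0,T)$. Exchange the two integrals, enlarge the range of $t$ from $[r,T)$ to $[r,\infty)$, and use the Markov property on $\{T>r\}\in\mathcal F_r$. This gives
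  \[
    \E^{\mu_0}\bigg[\int_0^T(1-e^{-C_t})h_1(L_t)\dd t\bigg]\leq\E^{\mu_0}\bigg[\int_0^T(\beta\psi)(L_r)\dd r\bigg]=\ip{H\beta}\psi\leq\delta\ip\beta\psi\leq\delta.
  \]
  If $t>\rho$, the right-continuous path $H(L)$ spends positive time below $\delta$ before $t$, so $C_t\uparrow\infty$ as $n\to\infty$. By monotone convergence, $\E^{\mu_0}[\int_{\rho\wedge T}^Th_1(L_t)\dd t]\leq\delta$. Since $\delta$ is arbitrary and $h_1>0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (sufficiency, (ii) and (iii))]
  Assume \eqref{eq:criterion}. Then $H$ is continuous, and Fourier inversion gives $\eta\widehat H=\widehat g$ a.e., hence everywhere by continuity. Proposition~\ref{prop:embedding} provides a solution $T=\lim_{\eps\downarrow0}T_\eps$ of (SEP) with $\E^{\mu_0}[T]=\int_\R H(x)\dd x$, and $T\leq\rho$ a.s. by Lemma~\ref{lem:zeros}. As the filtration is complete, it suffices to prove that $\tau$ is a.s. well defined and equal to $T$.\smallskip

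  \textbf{The integrals are finite before \boldmath$\rho$:}
  The stopping times $\rho_n:=\inf\{t\geq0:H(L_t)<1/n\}$ increase to a limit $\rho_\infty\leq\rho$. On $\{\rho_\infty<\infty\}$, quasi-left continuity gives $H(L_{\rho_\infty})=\lim_nH(L_{\rho_n})=0$ a.s. Hence a.s. $\rho_\infty=\rho$, and $H(L)$ is bounded away from zero on $[0,t]$ for each $t<\rho$. By \eqref{eq:invariant}, $\E^x[\int_0^th(L_r)\dd r]$ has integral $2t$ in $x$, so it is finite for $\mu_0$-a.e. $x$. Consequently, $\P^{\mu_0}$-a.s.,
  \begin{equation}\label{eq:finite}
    \int_0^t\frac{h(L_r)}{H(L_r)}\dd r<\infty\qquad\text{for all }t<\rho.
  \end{equation}
  In particular, $G$ and $\tau$ are well defined.\smallskip

  \textbf{The two times agree:}
  Fix a path for which \eqref{eq:finite} and $T\leq\rho$ hold, and let $Q^\eps,B^\eps$ belong to the rates \eqref{eq:rates}. On $\{H>0\}$ these rates are bounded by $h/H$ and converge to $h_0/H$ and $h_1/H$. So for $t<\rho$, dominated convergence shows first that $Q^\eps\to e^{-G}$ boundedly on $[0,t]$, and then that
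  \[
    B^\eps_t\longrightarrow B^0_t:=\int_0^te^{-G(r)}\frac{h_1(L_r)}{H(L_r)}\dd r\qquad\text{as }\eps\downarrow0.
  \]
  If $t<\tau$, then $t<\rho$ and $B_t^0<1$. Hence $T_\eps>t$ for all small $\eps$, and $T\geq t$. Conversely, if $t<T$, then $t<\rho$ and $B_t^\eps<1$ for all $\eps$. Hence $B_t^0\leq1$, and $\tau\geq t$ because $B^0$ is strictly increasing. Therefore $\tau=T$.
\end{proof}

\end{document}
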